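\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IPP}{\mathscr{P}}
\newcommand{\IYY}{\mathscr{Y}}
\newcommand{\Id}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\fg}{\mathbf{g}}
\newcommand{\Test}{\Gamma_{\mathrm{C}^{\infty}_0}(M,E)}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title{Stability of matter on nonparabolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
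Let $M$ be a Riemannian $3$-manifold with a minimal positive Green's function $G$. Let $H_N$ be the Hamiltonian of $N$ fermions and $K$ static nuclei on $M$ that interact through $G$, the kinetic energy being a generalized Laplacian $\IPP=\nabla^{\dagger}\nabla+V_{\IPP}\geq 0$. Our first result assumes only the heat kernel bound $p_t(x,x)\leq At^{-3/2}$ and states that
\[
H_N+\Lambda\int_M|V^-_{\IPP}|^2\geq -CN^{1/3}\min\{N,K\}^{2/3},
\]
uniformly in $\IPP$ (of bounded rank) and in the positions of the nuclei, once $\Lambda$ exceeds a constant times the nuclear coupling. This covers magnetic Laplacians and Pauli operators and answers a question of G\"uneysu. Relativistic matter is shown to be stable as well. Our second result determines all $M$ on which matter is stable. Without spin, this is the case for all couplings if and only if the one-electron atom is uniformly stable for all couplings, and if and only if $\sup_y\int_t^\infty p_s(y,y)\Id s=o(t^{-1})$ as $t\to0$. For the class of all nonnegative generalized Laplacians, the exact condition is $O(t^{-1/2})$.
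\end{abstract}

\section{Introduction}\label{intro}

In the Euclidean $\IR^3$, the energy of $N$ electrons and $K$ static nuclei of bounded charge is at least $-C(N+K)$, wherever the nuclei are placed. This is the stability of matter, proved by Dyson and Lenard \cite{DL} and by Lieb and Thirring \cite{LT}; the standard reference is \cite{LS}. The bound persists in arbitrary magnetic fields as long as spin is neglected. For the relativistic kinetic energy it holds at small coupling \cite{Con,FL,LY}. For the Pauli operator it holds after a sufficiently large multiple of the field energy has been added \cite{Fef,LLS}, whereas a small multiple does not even stabilize one electron \cite{FLL}.

On a nonparabolic Riemannian $3$-manifold $M$, the minimal positive Green's function $G$ takes the place of the Coulomb potential. For complete $M$ with a global Gaussian upper bound on the heat kernel, G\"uneysu (\cite{Gue}, theorem 2.8) obtained the one-electron estimates
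\begin{align}
\IPP-\kappa G(\bullet,y)&\geq-C\kappa^2&&\text{if }V_{\IPP}=0,\label{one}\\
\IPP-\kappa G(\bullet,y)+\Lambda\int_M|V_{\IPP}|^2&\geq-C\kappa^2&&\text{if }\IPP\geq0.\label{two}
\end{align}
Here $\IPP=\nabla^\dagger\nabla+V_{\IPP}$ is a generalized Laplacian, and (\ref{two}), which covers spin, requires $\kappa$ to be small in terms of $\Lambda$. He asked whether these estimates, and especially the second one, extend to arbitrary molecules.

We show that they do. In fact, on \emph{every} nonparabolic $3$-manifold, each of (\ref{one}) and (\ref{two}) implies its own many-body version, and we characterize the manifolds on which these versions hold by a condition on the heat kernel. Three observations lead to this: \vspace{2mm}

(i) {\it Electrostatic screening follows from the semigroup property and an on-diagonal bound for the heat kernel. No distance function is needed.} \vspace{1.2mm}

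(ii) {\it An electron of energy $\lambda$ feels the nuclei only after their charge has diffused for a time of order $1/\lambda$. Wherever the diffused charge is too dense to come from one nucleus, the excess is paid for by the nuclear repulsion.} \vspace{1.2mm}

(iii) {\it One-electron estimates control the volumes of the superlevel sets of $G$, and these control the heat kernel.} \vspace{2mm}

We know of two earlier many-body results on manifolds, both nonrelativistic and without magnetic fields or spin. Enciso \cite{Enc} treats complete manifolds with nonnegative Ricci curvature and Euclidean volume growth. Stuart \cite{Stu} has recently treated asymptotically Euclidean manifolds, under curvature bounds and further regularity assumptions. Both smear the charges over level sets of $G$, and both classes of manifolds are covered by theorem \ref{main} below. The one-electron problem is taken up again in \cite{GP,Gbook}, and non-abelian Coulomb interactions in $\IR^3$ are studied in \cite{RSS}. The ideas that we borrow from the literature are listed in remark \ref{credit}.

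Section \ref{results} contains the stability estimates (theorem \ref{main}), their converse (theorem \ref{char}) and the application to Pauli operators (corollary \ref{spin}). The two theorems are proved in sections \ref{proof1} and \ref{proof2}.

Two limitations should be mentioned. Our numerical constants are far worse than those known in $\IR^3$. Also, the necessity statement in theorem \ref{char} b) concerns the class of all nonnegative generalized Laplacians, as in (\ref{two}). We do not know whether stability for Pauli operators alone forces the same condition.

\section{Main results}\label{results}

Throughout, $M$ is a smooth connected Riemannian $3$-manifold without boundary, which need not be complete. Integrals over $M$ and the norms $\|\bullet\|_p$ refer to the volume measure $\vol$, and $\|\bullet\|=\|\bullet\|_2$. We write $|\bullet|$ for the fiberwise norm of a section of a Hermitian vector bundle $E\to M$, and for the fiberwise operator norm of a section of $\mathrm{End}(E)$.

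Let $p_t(x,y)$ be the minimal positive heat kernel, that is, the kernel of $\e^{t\Delta}$. It is smooth and symmetric, satisfies the Chapman-Kolmogorov identity, and $\int_Mp_t(x,\bullet)\leq1$. Moreover, $p_t$ is a positive semidefinite kernel, so that $p_t(x,y)^2\leq p_t(x,x)p_t(y,y)$, and $t\mapsto p_t(x,x)$ is nonincreasing; see \cite{Gri}. We always assume that $M$ is \emph{nonparabolic}, which means that
\[
G(x,y):=\int_0^\infty p_t(x,y)\Id t
\]
is finite for $x\neq y$. Then $G$ is the minimal positive Green's function, and it is locally square integrable. We also set
\[
\Sigma(t):=\sup_{y\in M}\int_t^\infty p_s(y,y)\Id s\in(0,\infty],\qquad\Sigma(\infty):=0.
\]
Thus $\Sigma(t)/2$ is the largest Coulomb self-energy of a unit point charge that has diffused for the time $t/2$.

\begin{Definition}
A \emph{generalized Laplacian} in a smooth Hermitian vector bundle $E\to M$ of finite rank is an operator $\IPP=\nabla^\dagger\nabla+V_{\IPP}$ on $\Test$, where $\nabla$ is a Hermitian covariant derivative and $V_{\IPP}$ is a smooth self-adjoint section of $\mathrm{End}(E)$. The fiberwise negative part of $V_{\IPP}$ is denoted by $V^-_{\IPP}$, and the Friedrichs realization of $\nabla^\dagger\nabla$ by $H_\nabla$.
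\end{Definition}

\begin{Definition}
Let $Z\geq1$. A \emph{nuclear configuration} $\IYY$ with charges at most $Z$ consists of $K\geq 1$ distinct points $y_1,\dots,y_K\in M$ and numbers $Z_1,\dots,Z_K\in[0,Z]$. The Coulomb energy of $N\geq1$ electrons at $x_1,\dots,x_N$ is
\[
U:=\sum_{i<j}G(x_i,x_j)-\sum_{i,k}Z_kG(x_i,y_k)+\sum_{k<l}Z_kZ_lG(y_k,y_l),
\]
and the Hamiltonian with coupling constant $\alpha>0$ is
\[
H_N(\IPP,\alpha,\IYY):=\sum_{i=1}^N\IPP_i+\alpha U,
\]
where $\IPP_i$ acts on the $i$-th variable.
\end{Definition}

Operator inequalities are meant in the sense of quadratic forms on the algebraic exterior power $\mathscr{D}_N:=\bigwedge^N\Test$. A lower bound on $\mathscr{D}_N$ carries over to the Friedrichs realization. Our first theorem holds under the following hypothesis. \vspace{3mm}

{\bf Assumption (S):} {\it There is an $A>0$ such that $p_t(x,x)\leq At^{-3/2}$ for all $t>0$, $x\in M$.}

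\begin{Remark}
Assumption (S) implies nonparabolicity, and it is contained in assumption (A) of \cite{Gue}. By Varopoulos' theorem \cite{Var}, it is equivalent to a Sobolev inequality $\|h\|_6\leq C\|\Id h\|$ on $\mathrm{C}^\infty_0(M)$. It therefore holds on complete manifolds with nonnegative Ricci curvature and Euclidean volume growth, on asymptotically Euclidean manifolds, and on all Cartan-Hadamard manifolds. It is inherited by connected open subsets and by uniformly equivalent metrics, so it imposes no curvature bound.
\end{Remark}

\begin{Theorem}\label{main}
Assume (S). Let $\IPP=\nabla^\dagger\nabla+V_{\IPP}$ be a generalized Laplacian in $E$, let $\IYY$ consist of $K$ nuclei with charges at most $Z$, and let $\alpha>0$, $N\geq1$ and $q:=\min\{\mathrm{rank}\,E,N\}$. \vspace{1.2mm}

{\rm a)} If $V_{\IPP}=0$, then
\[
H_N(\IPP,\alpha,\IYY)\geq-10^8(A\alpha Z)^2q^{2/3}N^{1/3}\min\{N,K\}^{2/3}.
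\]

{\rm b)} If $\IPP\geq0$, $|V^-_{\IPP}|\in\mathrm{L}^2(M)$ and $\Lambda\geq10^7A^2q^{4/3}\alpha Z$, then
\[
H_N(\IPP,\alpha,\IYY)+\Lambda\int_M|V^-_{\IPP}|^2\geq-10^8(A\alpha Z)^2q^{2/3}N^{1/3}\min\{N,K\}^{2/3}.
\]

{\rm c)} If $10^4Aq^{1/3}\alpha Z\leq1$, then
\[
\sum_{i=1}^N\big(\sqrt{H_\nabla}\,\big)_i+\alpha U\geq0.
\]
\end{Theorem}

\begin{Remark}
For $N=K=1$, $Z=Z_1=1$ and $\alpha=\kappa$ one has $q=1$, whatever the rank of $E$. We recover (\ref{one}), and we obtain (\ref{two}) with $V^-_{\IPP}$ in place of $V_{\IPP}$, for $\kappa\leq10^{-7}A^{-2}\Lambda$.

A range linear in $\Lambda$ is the best possible, by the zero mode argument of \cite{FLL}. Indeed, on $\IR^3$ let
\[
\phi:=\frac1{1+|x|^2},\qquad V:=\frac{\Delta\phi}{\phi}=\frac{2|x|^2-6}{(1+|x|^2)^2}.
\]
Then $-\Delta+V\geq0$ since $\phi>0$, and $\int V^2=4\pi^2$, $\int\phi^2=\pi^2$, $\int G(\bullet,0)\phi^2=1/2$. For $\IPP=-\Delta+\varepsilon^{-2}V(\bullet/\varepsilon)$ and $y=0$, the Rayleigh quotient of the left hand side of (\ref{two}) at $\phi(\bullet/\varepsilon)$ is $\varepsilon^{-1}(4\pi^2\Lambda-\kappa/(2\pi^2))$. This is unbounded from below if $\kappa>8\pi^4\Lambda$. In particular, the range $\kappa\leq\kappa_0\Lambda^2$ stated in \cite{Gue} has to be read as $\kappa\leq\kappa_0\Lambda$, which is also what the optimization in the proof given there produces.
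\end{Remark}

The second theorem makes no assumption on $M$ beyond nonparabolicity.

\begin{Theorem}\label{char}
{\rm a)} The following are equivalent:
\begin{itemize}
\item[{\rm (1)}] For every $\kappa>0$, the operator $-\Delta-\kappa G(\bullet,y)$ is bounded from below uniformly in $y\in M$.
\item[{\rm (2)}] $\Sigma(t)=o(t^{-1})$ as $t\to0$.
\item[{\rm (3)}] For all $\alpha>0$, $Z\geq1$, $r\in\IN$ there is a $C>0$ such that
\[
H_N(\IPP,\alpha,\IYY)\geq-C(N+K)
\]
for all $N$, all $\IYY$ with charges at most $Z$, and all $\IPP$ with $V_{\IPP}=0$ and $\mathrm{rank}\,E\leq r$.
\end{itemize}

{\rm b)} The following are equivalent:
\begin{itemize}
\item[{\rm (1)}] There are $\kappa,\Lambda,C>0$ such that
\begin{align}
-\Delta+V-\kappa G(\bullet,y)+\Lambda\int_MV^2\geq-C\label{hyd}
\end{align}
for all $y\in M$ and all smooth real $V\in\mathrm{L}^2(M)$ with $-\Delta+V\geq0$.
\item[{\rm (2)}] $\Sigma(t)=O(t^{-1/2})$ as $t\to0$.
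\item[{\rm (3)}] For all $\alpha>0$, $Z\geq1$, $r\in\IN$ there are $\Lambda,C>0$ such that
\[
H_N(\IPP,\alpha,\IYY)+\Lambda\int_M|V^-_{\IPP}|^2\geq-C(N+K)
\]
for all $N$, all $\IYY$ with charges at most $Z$, and all $\IPP\geq0$ with $|V^-_{\IPP}|\in\mathrm{L}^2(M)$ and $\mathrm{rank}\,E\leq r$.
\end{itemize}

{\rm c)} If there is a $C_0>0$ with $-\Delta-\kappa G(\bullet,y)\geq-C_0\kappa^2$ for all $\kappa>0$, $y\in M$, then (S) holds with $A=46\sqrt{C_0}$.
\end{Theorem}

By part c), assumption (S) is necessary for the estimates of theorem \ref{main} a) and b), already for $N=K=1$.

\begin{Remark}\label{credit}
1. Our electrostatic inequality (proposition \ref{electro}) is modelled on those of Baxter \cite{Bax} and Lieb and Yau \cite{LY}: it bounds $U$ from below by a one-body potential plus a positive nuclear term. Both are defined here through the heat kernel instead of nearest neighbours. Writing the Coulomb kernel as an integral over scales, and estimating pointwise at each scale, is an idea of Fefferman and de la Llave \cite{FL}, who use balls in $\IR^3$. \vspace{1.2mm}

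2. The main new step is proposition \ref{key}, which makes (ii) precise. Together with proposition \ref{electro} it gives relativistic stability, without any localization in space. \vspace{1.2mm}

3. The passage from relativistic stability to Pauli operators through an energy dependent fraction of the kinetic energy is due to Lieb, Loss and Solovej \cite{LLS}. Lemma \ref{rumin} contains Lieb-Thirring and Cwikel-Lieb-Rozenblum bounds, proved by the method of Rumin \cite{Rum} and Frank \cite{Fra}. We include these arguments because we need them on bundles and with the factor $q$. \vspace{1.2mm}

4. The relation between Sobolev inequalities and the superlevel sets of $G$, a variant of which is lemma \ref{level}, goes back to Carron \cite{Car}.
\end{Remark}

We turn to the physical cases. Magnetic Laplacians are the generalized Laplacians with $\mathrm{rank}\,E=1$ and $V_{\IPP}=0$. Theorem \ref{main} a) thus says that spinless matter is stable for all charges, uniformly in the magnetic field.

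For spin we use the terminology of \cite{Gue}. A \emph{Pauli-Dirac structure} $(c,\nabla)$ consists of a Clifford multiplication $c$ and a Clifford connection $\nabla$ in a Hermitian bundle of rank $2$. Its magnetic field is the real $2$-form $\beta:=\mathrm{tr}[\nabla^2]/\mathrm{i}$, where $\nabla^2$ is the curvature, and its \emph{Pauli operator} is $\IPP(c,\nabla):=(c\circ\nabla)^2\geq0$. In a local orthonormal frame $(e_j)$, the Lichnerowicz formula \cite{ES,Gue} reads
\begin{align}
\IPP(c,\nabla)=\nabla^\dagger\nabla+\frac14\mathrm{scal}+\frac{\mathrm{i}}2\sum_{j<k}\beta(e_j,e_k)c(e_j^*)c(e_k^*).\label{lich}
\end{align}
The \emph{generalized self-energy} $S(c,\nabla)$ is the integral of the squared Hilbert-Schmidt norm of $V_{\IPP(c,\nabla)}$. We put $|\beta|^2:=\sum_{j<k}\beta(e_j,e_k)^2$.

\begin{Corollary}\label{spin}
Assume (S), let $\alpha>0$, $Z\geq 1$, $\Lambda\geq3\cdot10^7A^2\alpha Z$, and put $C:=2\cdot10^8(A\alpha Z)^2$. For all Pauli-Dirac structures $(c,\nabla)$, all $N$ and all $\IYY$ with charges at most $Z$,
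\[
H_N(\IPP(c,\nabla),\alpha,\IYY)+\Lambda S(c,\nabla)\geq-CN^{1/3}\min\{N,K\}^{2/3}.
\]
If $\mathrm{scal}\geq-4s$ for a constant $s\geq0$, then also
\[
H_N(\IPP(c,\nabla),\alpha,\IYY)+\Lambda\int_M|\beta|^2\geq-CN^{1/3}\min\{N,K\}^{2/3}-sN.
\]
\end{Corollary}

\begin{proof}
The first bound follows from theorem \ref{main} b), since $q\leq2$ and the Hilbert-Schmidt norm dominates the operator norm. By the Clifford relations, the last term of (\ref{lich}) has the square $|\beta|^2/4$. Hence $\IPP:=\IPP(c,\nabla)+s\geq0$ satisfies $|V^-_{\IPP}|\leq|\beta|/2$, and theorem \ref{main} b) for this $\IPP$ gives the second bound.
\end{proof}

The first bound is the many-body estimate asked for in \cite{Gue}. The second one involves only the ordinary field energy. It applies for example to hyperbolic space, where $S(c,\nabla)$ is always infinite.

\section{Proof of theorem \ref{main}}\label{proof1}

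With theorem \ref{char} in mind, we work under a more flexible hypothesis than (S). In this section, $\delta\in\{1/2,1\}$, $A>0$ and $T\in(0,\infty]$ are such that $\Sigma(2T)<\infty$ and
\begin{align}
p_t(x,x)\leq At^{-1-\delta}\quad\text{for all $x\in M$ and all real $0<t\leq T$.}\label{hyp}
\end{align}
The same bound then holds for $p_t(x,y)$. Assumption (S) is the case $\delta=1/2$, $T=\infty$. We fix $\IPP$, $\IYY$, $Z$, $\alpha$, $N$, $q$ as in the theorem and define, for $s>0$,
\[
m_s:=ZAs^{-1-\delta},\qquad n_s:=\sum_kZ_kp_s(\bullet,y_k),\qquad Q(s):=\int_M(n_s-m_s)_+.
\]
So $n_s$ is the diffused nuclear charge, and $Q(s)$ is its excess over the density that a single nucleus can produce. Finally, let $W_s:=\min\{m_s,n_{2s}\}$ and
\[
W:=\int_0^\infty W_s\,\Id s,\qquad R:=\int_0^Tm_sQ(s)\,\Id s,\qquad B:=\frac12\Sigma(2T)(N+Z^2K).
\]
Note that $B=0$ if $T=\infty$. We begin with the electrostatic inequality.

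\begin{Proposition}\label{electro}
One has $R<\infty$, and whenever the points $x_i$, $y_k$ are all distinct,
\[
U\geq-3\sum_{i=1}^NW(x_i)+R-B.
\]
\end{Proposition}

\begin{proof}
Let $U_t$ be defined like $U$, with $p_t$ in place of $G$. Then
\[
U=\int_0^T2U_{2s}\,\Id s+\int_{2T}^\infty U_t\,\Id t.
\]
As $p_t$ is positive semidefinite, $2U_t\geq-\sum_ip_t(x_i,x_i)-\sum_kZ_k^2p_t(y_k,y_k)$. Hence the second integral is at least $-B$.

Fix $s<T$ and $z\in M$, and abbreviate $u_i:=p_s(x_i,z)$, $v_k:=Z_kp_s(y_k,z)$, $u:=\sum_iu_i$, $n:=\sum_kv_k=n_s(z)$ and $m:=m_s$. By (\ref{hyp}) and $Z\geq1$, all $u_i$ and $v_k$ lie in $[0,m]$. The Chapman-Kolmogorov identity gives $2U_{2s}=\int_M\omega$, where
\[
\omega(z):=2\sum_{i<j}u_iu_j-2un+2\sum_{k<l}v_kv_l=(n-u)^2-\sum_iu_i^2-\sum_kv_k^2.
\]
If $n\leq m$, we use $\omega\geq-2un$. If $n>m$, we use
\[
\omega\geq\big(2m(n-u)-m^2\big)-mu-mn=-3mu+m(n-m).
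\]
In both cases,
\[
\omega\geq-3u\min\{m,n\}+m(n-m)_+.
\]
Since $\int_Mp_s(x_i,\bullet)\min\{m_s,n_s\}\leq W_s(x_i)$, it follows that
\[
2U_{2s}\geq-3\sum_iW_s(x_i)+m_sQ(s).
\]
This also holds without electrons, and then shows $R\leq\sum_{k<l}Z_kZ_lG(y_k,y_l)<\infty$. Integrating over $s\in(0,T)$ completes the proof.
\end{proof}

Let $L:=H_\nabla+1/T$, with $1/\infty:=0$. The covariant derivative enters our estimates only through the semigroup domination
\begin{align}
|\e^{-\tau L}f|\leq|\e^{-\tau H_\nabla}f|\leq\e^{\tau\Delta}|f|\qquad(\tau\geq0,\ f\in\Gamma_{\mathrm{L}^2}(M,E)),\label{dom}
\end{align}
which is valid for Friedrichs realizations on any Riemannian manifold \cite{HSU,Gbook}.

For a finite family $\ff=(f_a)$ in $\Gamma_{\mathrm{L}^2}(M,E)$, a linear map $\Phi$ and a Borel function $F\geq0$ we write
\[
\Phi\ff:=(\Phi f_a),\qquad\rho[\ff]:=\sum_a|f_a|^2,\qquad\langle F(L)\rangle_{\ff}:=\sum_a\|F(L)^{1/2}f_a\|^2\in[0,\infty].
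\]
We call $\ff$ \emph{admissible} if
\[
\sum_a\|f_a\|^2\leq N\quad\text{and}\quad\sum_a|\langle f_a,g\rangle|^2\leq\|g\|^2\ \text{ for all }g\in\Gamma_{\mathrm{L}^2}(M,E).
\]
Orthogonal projections preserve admissibility.

A normalized $\Psi\in\mathscr{D}_N$ has a one-particle density matrix $\gamma$ of finite rank, with range in $\Test$, and $0\leq\gamma\leq1$, $\mathrm{tr}\,\gamma=N$ (\cite{LS}, chapter 3). Diagonalizing $\gamma=\sum_a|f_a\rangle\langle f_a|$ yields an admissible family in $\Test$, which we call \emph{associated with} $\Psi$. For a one-body operator $O$ one has $\langle\Psi,\sum_iO_i\Psi\rangle=\sum_a\langle f_a,Of_a\rangle$.

\begin{Lemma}\label{dens}
{\rm a)} If $\lambda>0$ and $f$ is in the range of $1_{[0,\lambda]}(L)$, then $f$ is smooth and $|f|^2\leq\e A\lambda^{1+\delta}\|f\|^2$. In particular, $\ker L=\{0\}$. \vspace{1.2mm}

{\rm b)} Let $\ff$ be admissible, and let $\Phi$ be a linear map from the span of $\ff$ to the continuous sections, such that $|\Phi g|^2\leq b\|g\|^2$ for all $g$ in this span. Then $\rho[\Phi\ff]\leq qb$.
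\end{Lemma}

\begin{proof}
a) Smoothness follows from elliptic regularity. If $\lambda<1/T$, then $f=0$. Otherwise let $\tau:=1/(2\lambda)$. By (\ref{dom}), Cauchy-Schwarz and (\ref{hyp}),
\[
|f|(x)^2\leq p_{2\tau}(x,x)\|\e^{\tau L}f\|^2\leq\e A\lambda^{1+\delta}\|f\|^2.
\]
For $f\in\ker L$ we may let $\lambda\to0$.

b) Clearly $\rho[\Phi\ff]\leq Nb$. The map $\Phi_x:g\mapsto(\Phi g)(x)$ has norm at most $\sqrt b$. With an orthonormal basis $(\xi_l)$ of $E_x$ we therefore also get
\[
\rho[\Phi\ff](x)=\sum_l\sum_a|\langle f_a,\Phi_x^*\xi_l\rangle|^2\leq\sum_l\|\Phi_x^*\xi_l\|^2\leq b\,\mathrm{rank}\,E.\qedhere
\]
\end{proof}

The next result bounds the attraction in proposition \ref{electro} by the kinetic energy and the nuclear term $R$.

\begin{Proposition}\label{key}
For every admissible family $\ff$,
\[
6\int_MW\rho[\ff]\leq10^4AZq^{\delta/(1+\delta)}\langle L^\delta\rangle_{\ff}+R.
\]
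\end{Proposition}

\begin{proof}
Let $\theta:=(1080q)^{-1/(1+\delta)}\leq1/4$. For $j\in\IZ$ put $t_j:=2^{-j}\theta$, $\Pi_j:=1_{(2^{j-1},2^j]}(L)$ and
\[
N_j:=\int_M\rho[\Pi_j\ff],\qquad\sigma_j:=\sup_{0<2s\leq t_j}\int_Mn_{2s}\,\rho[\Pi_j\ff].
\]
Since $\ker L=\{0\}$, the $\Pi_j$ sum to the identity. By the spectral theorem,
\begin{align}
X:=ZA\sum_jt_j^{-\delta}N_j\leq ZA(2/\theta)^\delta\langle L^\delta\rangle_{\ff}.\label{X}
\end{align}
We first prove
\begin{align}
\sum_jt_j\sigma_j\leq3X+R/36.\label{sig}
\end{align}
Only those $j$ with $\Pi_j\neq0$ contribute. For them $2^j\geq1/T$, so that $2t_j\leq T$. Let $0<2s\leq t_j\leq t\leq2t_j$, and set $\tau:=t-2s$ and $\fg:=\e^{\tau L}\Pi_j\ff$. We have $\|\e^{\tau L}\Pi_j\|^2\leq\e^{4\theta}\leq\e$. Hence $\int_M\rho[\fg]\leq3N_j$, and lemma \ref{dens} together with $2^j\leq2\theta/t$ gives
\[
\rho[\fg]\leq\e^2qA\,2^{j(1+\delta)}\leq4\e^2q\,\theta^{1+\delta}At^{-1-\delta}\leq m_t/36.
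\]
On the other hand $\Pi_j\ff=\e^{-\tau L}\fg$, so (\ref{dom}) and Cauchy-Schwarz imply $\rho[\Pi_j\ff]\leq\e^{\tau\Delta}\rho[\fg]$. We move the heat semigroup to the nuclear charge, using $\e^{\tau\Delta}n_{2s}=n_t\leq m_t+(n_t-m_t)_+$, and find
\[
\int_Mn_{2s}\,\rho[\Pi_j\ff]\leq\int_Mn_t\,\rho[\fg]\leq3m_{t_j}N_j+\frac1{36}m_tQ(t).
\]
The right hand side does not depend on $s$, so it bounds $\sigma_j$. Integrating over $t\in[t_j,2t_j]$ and summing over $j$ proves (\ref{sig}).

Now consider the partition of $(0,\infty)$ into the intervals $I_k:=(t_k/4,t_k/2]$, $k\in\IZ$. If $s\in I_k$ and $j\leq k$, then $2s\leq t_j$. The map $\ff\mapsto(\int_MW_s\rho[\ff])^{1/2}$ is an $\mathrm{L}^2$-continuous seminorm. Using $W_s\leq m_s$ for $\sum_{j>k}\Pi_j\ff$, and $W_s\leq n_{2s}$ for each $\Pi_j\ff$ with $j\leq k$, we obtain
\[
\int_MW_s\rho[\ff]\leq2m_s\sum_{j>k}N_j+2\Big(\sum_{j\leq k}\sigma_j^{1/2}\Big)^2\qquad(s\in I_k).
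\]
As $I_k$ has length $t_k/4$, integration over $s$ gives
\[
\int_MW\rho[\ff]\leq2\sum_jN_j\int_{t_j/2}^\infty m_s\,\Id s+\frac12\sum_k\Big(\sum_{j\leq k}2^{-(k-j)/2}(t_j\sigma_j)^{1/2}\Big)^2.
\]
The first term equals $2(2^\delta/\delta)X\leq6X$. By Young's inequality for sequences, the second one is at most $\frac12(1-2^{-1/2})^{-2}\sum_jt_j\sigma_j\leq6\sum_jt_j\sigma_j$. With (\ref{sig}) we arrive at
\[
6\int_MW\rho[\ff]\leq144X+R.
\]
The claim follows from (\ref{X}) and $288\sqrt{1080}<10^4$.
\end{proof}

If $\ff$ is associated with a normalized $\Psi\in\mathscr{D}_N$, the two propositions combine to
\begin{align}
\langle\Psi,U\Psi\rangle\geq-10^4AZq^{\delta/(1+\delta)}\langle L^\delta\rangle_{\ff}-B.\label{rel}
\end{align}
For the rest of this section we take $\delta=1/2$.

\begin{Lemma}\label{rumin}
{\rm a)} If $\ff$ is admissible, then $\int_M\rho[\ff]^{5/3}\leq20(qA)^{2/3}\langle L\rangle_{\ff}$. \vspace{1.2mm}

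{\rm b)} Let $w\geq0$ be measurable. If $\langle f,Lf\rangle\leq\int_Mw|f|^2$ holds on a subspace $\mathscr{V}\subset\Test$ of dimension $d\leq N$, then $d\leq152\,qA\int_Mw^{3/2}$.
\end{Lemma}

\begin{proof}
Suppose that a finite family $\ff$ satisfies $\rho[1_{[0,\lambda]}(L)\ff]\leq b\lambda^\nu$ for all $\lambda>0$, with $b,\nu>0$, and write $\rho:=\rho[\ff]$. By the triangle inequality, $\rho[1_{(\lambda,\infty)}(L)\ff]\geq\rho/4$ on $\{\rho\geq4b\lambda^\nu\}$. Therefore
\begin{align}
\langle L\rangle_{\ff}=\int_0^\infty\Big(\int_M\rho[1_{(\lambda,\infty)}(L)\ff]\Big)\Id\lambda\geq\frac14(4b)^{-1/\nu}\int_M\rho^{1+1/\nu}.\label{rum}
\end{align}
a) By lemma \ref{dens} we may take $\nu=3/2$ and $b=\e qA$.

b) Given $f\in\mathscr{V}$, decompose $1_{[0,\lambda]}(L)f$ into the pieces $f^{(j)}$, $j\geq0$, that belong to the spectral intervals $(2^{-j-1}\lambda,2^{-j}\lambda]$. By lemma \ref{dens} a), $|f^{(j)}|^2\leq2\e A(2^{-j}\lambda)^{1/2}\|L^{1/2}f^{(j)}\|^2$. Summing with Cauchy-Schwarz gives
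\[
|1_{[0,\lambda]}(L)f|^2\leq19A\lambda^{1/2}\|L^{1/2}f\|^2.
\]
Choose a basis $\ff$ of $\mathscr{V}$ such that $L^{1/2}\ff$ is orthonormal, and hence admissible. Lemma \ref{dens} b), applied to $L^{1/2}\ff$ and the map $L^{1/2}f\mapsto1_{[0,\lambda]}(L)f$, shows that (\ref{rum}) holds with $\nu=1/2$ and $b=19qA$. Thus
\[
d=\langle L\rangle_{\ff}\leq\int_Mw\rho[\ff]\leq\|w\|_{3/2}(64b^2d)^{1/3},
\]
which gives $d\leq8b\int_Mw^{3/2}$.
\end{proof}

\begin{Proposition}\label{kin}
Assume $\IPP\geq0$. Let $\eta>0$ and $F(\lambda):=\min\{\lambda/2,\eta\sqrt\lambda\}$. For every admissible family $\ff$ in $\Test$,
\[
\sum_a\langle f_a,(\IPP+1/T)f_a\rangle+360\,qA\eta\int_M|V^-_{\IPP}|^2\geq\langle F(L)\rangle_{\ff}.
\]
\end{Proposition}

\begin{proof}
Write $V:=V_{\IPP}$, so that $\IPP+1/T=L+V\geq0$. Let $\varepsilon_1\leq\varepsilon_2\leq\dots$ be the eigenvalues of the quadratic form of $L+V-F(L)$ restricted to the span of $\ff$, with orthonormal eigenvectors $\phi_i$. The numbers $c_i:=\sum_a|\langle f_a,\phi_i\rangle|^2$ lie in $[0,1]$, and their sum is at most $N$. Hence
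\begin{align}
\sum_a\langle f_a,(L+V-F(L))f_a\rangle=\sum_ic_i\varepsilon_i\geq-\int_0^\infty d(\mu)\,\Id\mu,\label{count}
\end{align}
where $d(\mu):=\#\{i\leq N:\varepsilon_i<-\mu\}$. For $\mu>0$ put $\vartheta:=\min\{1,\eta^2/\mu\}$. We claim that, on $\Test$,
\[
L+V-F(L)+\mu\geq\frac\vartheta2\Big(L+2V+\frac{\mu^2}{\eta^2}\Big).
\]
For $\mu\leq\eta^2$ this follows from $F(L)\leq L/2$. For $\mu>\eta^2$ it follows from $L+V\geq\vartheta(L+V)$ and $F(L)\leq\eta L^{1/2}\leq(\vartheta L+\mu)/2$.

Consequently, lemma \ref{rumin} b) applies to the span of $\phi_1,\dots,\phi_{d(\mu)}$, with $w=(2|V^-|-\mu^2/\eta^2)_+$. This gives
\[
\int_0^\infty d(\mu)\,\Id\mu\leq152\,qA\int_M\int_0^\infty\Big(2|V^-|-\frac{\mu^2}{\eta^2}\Big)_+^{3/2}\Id\mu=114\pi\,qA\eta\int_M|V^-|^2.
\]
Since $114\pi<360$, the assertion follows from (\ref{count}).
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Part c) follows from (\ref{rel}) with $T=\infty$, and part a) is the case $V_{\IPP}=0$ of part b). Put $\eta:=10^4A\alpha Zq^{1/3}$. For $\IPP$ and $\Lambda$ as in b), we prove for general $T$ that
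\begin{align}
H_N(\IPP,\alpha,\IYY)+\Lambda\int_M|V^-_{\IPP}|^2+\frac NT+\alpha B\geq-\frac{\eta^2}2N^{1/3}\min\{N,K\}^{2/3}.\label{final}
\end{align}
For $T=\infty$ this implies b).

Let $\mathcal{E}$ be the expectation of the left hand side in a normalized $\Psi\in\mathscr{D}_N$, and let $\ff$ be associated with $\Psi$. As $\Lambda\geq360\,qA\eta$, proposition \ref{kin} gives
\begin{align}
\mathcal{E}\geq\langle F(L)\rangle_{\ff}+\alpha\langle\Psi,U\Psi\rangle.\label{E}
\end{align}
Using (\ref{rel}) and $F(\lambda)-\eta\sqrt\lambda\geq-\eta^2/2$ one sees that the sum of the right hand side and $\alpha B$ is at least $-\eta^2N/2$. The term $\alpha B$ in $\mathcal{E}$ was not needed for (\ref{E}), so we have in fact
\begin{align}
\mathcal{E}\geq\langle F(L)\rangle_{\ff}+\alpha\big(\langle\Psi,U\Psi\rangle+B\big)\geq-\frac{\eta^2}2N.\label{E2}
\end{align}

It remains to show $\mathcal{E}\geq-\frac12\eta^2N^{1/3}K^{2/3}$. Let $\ff':=1_{[0,4\eta^2]}(L)\ff$, $\ff'':=1_{(4\eta^2,\infty)}(L)\ff$ and $\mathcal{K}:=\langle L\rangle_{\ff'}$. Both families are admissible, and
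\[
\langle F(L)\rangle_{\ff}=\frac12\mathcal{K}+\eta\langle L^{1/2}\rangle_{\ff''},\qquad\rho[\ff]\leq2\rho[\ff']+2\rho[\ff''].
\]
The first inequality in (\ref{E2}), proposition \ref{electro}, and proposition \ref{key} for $\ff''$ now imply
\[
\mathcal{E}\geq\frac12\mathcal{K}-6\alpha\int_MW\rho[\ff'].
\]
We have $\|W_s\|_\infty\leq m_s$ and $\|W_s\|_1\leq ZK$, so $\|W_s\|_{5/2}\leq ZA^{3/5}K^{2/5}s^{-9/10}$. By lemma \ref{rumin} a), for every $\tau>0$,
\begin{align*}
\int_MW\rho[\ff']&\leq\|\rho[\ff']\|_{5/3}\int_0^\tau\|W_s\|_{5/2}\,\Id s+N\int_\tau^\infty m_s\,\Id s\\
&\leq61ZA\Big((qK)^{2/5}\mathcal{K}^{3/5}\tau^{1/10}+N\tau^{-1/2}\Big).
\end{align*}
The infimum over $\tau$ is at most $122ZA(qK)^{1/3}N^{1/6}\mathcal{K}^{1/2}$, as one sees by making the two terms equal. Therefore
\[
\mathcal{E}\geq\frac12\mathcal{K}-\eta K^{1/3}N^{1/6}\mathcal{K}^{1/2}\geq-\frac{\eta^2}2N^{1/3}K^{2/3}.\qedhere
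\]
\end{proof}

\section{Proof of theorem \ref{char}}\label{proof2}

We no longer assume (\ref{hyp}). The following lemma converts information on $G$ into information on the heat kernel.

\begin{Lemma}\label{level}
Let $\nu\in\{1,2\}$, $a>0$, $\ell_0\geq0$, and assume $\vol\{G(\bullet,y)>\ell\}\leq a\ell^{-1-\nu}$ for all $y\in M$, $\ell>\ell_0$. Then
\[
\Sigma(t)\leq2\max\big\{\ell_0,(2a/t)^{1/\nu}\big\}\quad\text{for all }t>0.
\]
\end{Lemma}

\begin{proof}
For $\ell>\ell_0$ and all $y$ we have $\int_M(G(\bullet,y)-\ell)_+\leq a\ell^{-\nu}$. By Schur's test, the kernel $(G-\ell)_+$ defines an operator in $\mathrm{L}^2(M)$ of norm at most $a\ell^{-\nu}$. Fix $y$ and let $\varphi(t):=\frac12\int_t^\infty p_s(y,y)\Id s$. From $G\leq\ell+(G-\ell)_+$ we get
\[
2\varphi(t)=\iint p_{t/2}(y,x)G(x,z)p_{t/2}(z,y)\,\vol(\Id x)\vol(\Id z)\leq\ell+a\ell^{-\nu}p_t(y,y).
\]
In particular $\varphi$ is finite, and $p_t(y,y)=-2\varphi'(t)$. If $\varphi(t_0)>\ell_0$, we may take $\ell=\varphi(t)$ for each $t\leq t_0$. This gives $(\varphi^{-\nu})'\geq1/(2a)$ on $(0,t_0]$, and so $\varphi(t_0)^{-\nu}\geq t_0/(2a)$.
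\end{proof}

To verify the hypothesis of the lemma, fix $y\in M$ and a relatively compact domain $\Omega\ni y$ with smooth boundary. Let $g$ be the Dirichlet Green's function of $\Omega$ with pole $y$, extended by zero, and let
\[
v(\ell):=\vol\{g>\ell\}\in(0,\infty)\qquad(\ell>0).
\]
Along an exhaustion of $M$, the functions $g$ increase to $G(\bullet,y)$ \cite{Gri}. It is therefore enough to bound $v$ uniformly in $y$ and $\Omega$.

The Lipschitz function $f_\ell:=\min\{(g/\ell-1)_+,1\}$ is supported in the compact set $\{g\geq\ell\}\subset\Omega$, and it equals $1$ on the neighbourhood $\{g>2\ell\}$ of $y$. Hence
\begin{align}
\|f_\ell\|^2\geq v(2\ell),\qquad\|\Id f_\ell\|^2=\frac1\ell\int_M(\Id f_\ell,\Id g)=\frac{f_\ell(y)}\ell=\frac1\ell.\label{test}
\end{align}
If $-\Delta-\kappa G(\bullet,y)\geq-\varepsilon$ with $\kappa,\varepsilon>0$, then testing with $f_\ell$ gives $(\kappa\ell-\varepsilon)\|f_\ell\|^2\leq1/\ell$. Replacing $\ell$ by $\ell/2$, we conclude that in this case
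\begin{align}
v(\ell)\leq\frac8{\kappa\ell^2}\quad\text{for all }\ell\geq\frac{4\varepsilon}\kappa.\label{vol}
\end{align}
Under (\ref{hyd}) the exponent can be improved. For this we construct a zero mode that is concentrated where $g$ is large.

\begin{Proposition}\label{zero}
Assume statement {\rm (1)} of theorem \ref{char} b). Then there are $a,\ell_0>0$, depending only on $\kappa$, $\Lambda$, $C$, such that $v(\ell)\leq a\ell^{-3}$ for all $\ell\geq\ell_0$.
\end{Proposition}

\begin{proof}
Let $u(\ell):=\ell^3v(\ell)$ and $\ell_0:=3072C/\kappa$. The case $V=0$ of (\ref{hyd}) and (\ref{vol}) give $u\leq32\ell_0/\kappa$ on $[\ell_0,4\ell_0]$. By induction, it suffices to prove
\begin{align}
u(4\ell)\leq\max\{u(\ell),10^9\Lambda/\kappa\}\quad\text{for all }\ell\geq\ell_0.\label{step}
\end{align}
So let $\ell\geq\ell_0$ with $u(4\ell)>u(\ell)$, and put $v_0:=v(\ell)$, $\lambda:=64/(\ell v_0)$ and $f:=f_{2\ell}$. By (\ref{test}),
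\[
\|f\|^2\geq v(4\ell)\geq\frac{v_0}{64},\qquad\|\Id f\|^2=\frac1{2\ell}\leq\frac\lambda2\|f\|^2.
\]
Choose $\chi\in\mathrm{C}^\infty_0(\{g>\ell\})$ with $0\leq\chi\leq1$ and $\chi=1$ on the support of $f$. Let $\mathscr{X}$ be the closure of the real test functions on $M$ in the norm $\|\Id h\|+\|h\|_3$, and consider on $\mathscr{X}$ the functional
\[
J(h):=\|\Id h\|^2+\lambda\int_M\Big(\frac23|h|^3-\chi h^2\Big).
\]
The space $\mathscr{X}$ is reflexive, and it is stable under composition with piecewise linear functions that vanish at $0$. The functional $J$ is coercive, and weakly lower semicontinuous by Rellich's theorem. So it has a minimizer $h$. Passing to $\min\{|h|,1\}$ does not increase $J$, so we may assume $0\leq h\leq1$. From
\[
J(h)\leq J(f/2)\leq\lambda\Big(\frac18+\frac1{12}-\frac14\Big)\|f\|^2\leq-\frac{\lambda v_0}{1536}
\]
we obtain
\begin{align}
\int_M\chi h^2\geq\frac{v_0}{1536}.\label{mass}
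\end{align}
With $V:=\lambda(h-\chi)$, the Euler-Lagrange equation is
\begin{align}
\int_M(\Id h,\Id\psi)+\int_MVh\psi=0\quad\text{for all }\psi\in\mathscr{X}.\label{EL}
\end{align}
By elliptic regularity and the strong maximum principle, $h$ is smooth and positive. Thus $V$ is smooth and bounded, and $-\Delta+V\geq0$, because its quadratic form at a test function $\psi$ equals $\int_Mh^2|\Id(\psi/h)|^2$. Taking $\psi=\min\{h/\varepsilon,1\}$ in (\ref{EL}), dropping the nonnegative gradient term and letting $\varepsilon\to0$, we find $\int_Mh^2\leq\int_M\chi h$. Hence
\begin{align}
\int_Mh^2\leq v_0,\qquad\int_MV^2=\lambda^2\int_M(h^2-2\chi h+\chi^2)\leq\lambda^2v_0.\label{L2}
\end{align}

Next we check that $h$ lies in the closure $\mathrm{H}^{1,2}_0(M)$ of the test functions in $\mathrm{H}^{1,2}(M)$. If test functions $h_n$ converge to $h$ in $\mathscr{X}$, then $(h_n-\varepsilon)_+$ is bounded in $\mathrm{H}^{1,2}_0(M)$, since $(h_n-\varepsilon)_+^2\leq|h_n|^3/\varepsilon$. So $(h-\varepsilon)_+\in\mathrm{H}^{1,2}_0(M)$, and these functions converge to $h$ in $\mathrm{H}^{1,2}(M)$ as $\varepsilon\to0$.

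As $V$ is bounded, Fatou's lemma now allows us to test (\ref{hyd}) with $h$. By (\ref{EL}) we have $\|\Id h\|^2+\int_MVh^2=0$. Using $G(\bullet,y)\geq\ell\chi$, (\ref{mass}) and (\ref{L2}), we arrive at
\[
\frac{\kappa\ell v_0}{1536}\leq\kappa\int_MG(\bullet,y)h^2\leq(C+\Lambda\lambda^2v_0)v_0=\Big(C+\frac{4096\Lambda}{\ell^2v_0}\Big)v_0.
\]
Since $C\leq\kappa\ell/3072$, this means $u(\ell)\leq3072\cdot4096\,\Lambda/\kappa$. Then $u(4\ell)\leq64u(\ell)\leq10^9\Lambda/\kappa$, which proves (\ref{step}).
\end{proof}

\begin{proof}[Proof of theorem \ref{char}]
Since $p_s(x,x)$ is nonincreasing in $s$,
\begin{align}
p_t(x,x)\leq2t^{-1}\Sigma(t/2)\quad\text{for all }t>0,\ x\in M.\label{mono}
\end{align}
In both a) and b), statement (3) implies (1): take $N=K=1$, $Z=Z_1=1$, $\alpha=\kappa$ and the trivial line bundle. \vspace{1.2mm}

a) Assume (1). For each $\kappa>0$, estimate (\ref{vol}) allows us to apply lemma \ref{level} with $\nu=1$, $a=8/\kappa$ and some $\ell_0$. Hence $\limsup_{t\to0}t\Sigma(t)\leq32/\kappa$, and (2) follows as $\kappa\to\infty$.

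Assume (2), and put $A:=(10^4\alpha Z\sqrt r)^{-1}$. By (\ref{mono}) there is a finite $T>0$ such that $\Sigma(2T)<\infty$ and (\ref{hyp}) holds with $\delta=1$. Then (\ref{rel}) gives
\[
H_N(\IPP,\alpha,\IYY)\geq-\frac NT-\frac\alpha2\Sigma(2T)(N+Z^2K),
\]
which proves (3). \vspace{1.2mm}

b) Statement (1) implies (2) by proposition \ref{zero} and lemma \ref{level} with $\nu=2$. If (2) holds, then by (\ref{mono}) there are finite $A,T>0$ such that $\Sigma(2T)<\infty$ and (\ref{hyp}) holds with $\delta=1/2$. So (3) follows from (\ref{final}) with $\Lambda:=10^7A^2r^{4/3}\alpha Z$. \vspace{1.2mm}

c) Given $\ell>0$, we use (\ref{vol}) with $\kappa=\ell/(4C_0)$ and $\varepsilon=C_0\kappa^2$, and find $v(\ell)\leq32C_0\ell^{-3}$. Lemma \ref{level} with $\nu=2$ and $\ell_0=0$ gives $\Sigma(t)\leq16\sqrt{C_0/t}$. By (\ref{mono}), $p_t(x,x)\leq32\sqrt{2C_0}\,t^{-3/2}\leq46\sqrt{C_0}\,t^{-3/2}$.
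\end{proof}

\end{document}
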